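\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{{\bf Density of $4$-critical graphs with no $(7,2)$-coloring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph is \emph{$4$-critical} if it is minimal, under taking subgraphs, among the graphs with no $3$-coloring. We prove that every $4$-critical graph on $n$ vertices with no circular $(7,2)$-coloring has at least $2n-2$ edges, with equality exactly when it quadrangulates the projective plane. The bound is attained for every possible $n$. This settles a density problem of Moore, who proved the lower bound $\frac{17n}{10}$, with two exceptions, and showed that $\frac{27n-20}{15}$ would follow from a positive answer to a question of Postle and Smith-Roberge. We also show that no $4$-critical graph with at most $2n$ edges has circular chromatic number strictly between $\frac72$ and $4$. The proofs rest on a lower bound for the dimension of the space spanned by the $4$-cycles.
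\end{abstract}

\section{Introduction}

A graph is \emph{$4$-critical} if it has no $3$-coloring while all of its proper subgraphs have one. These graphs are the minimal obstructions to $3$-colorability, so a lower bound on their number of edges is a coloring theorem for sparse graphs. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. The best possible general bound was found by Kostochka and Yancey.

\begin{theorem}{\rm \cite{KY14}}\label{thm:KY}
Every $4$-critical graph $G$ satisfies $e(G)\geq \frac{5v(G)-2}{3}$.
\end{theorem}

This paper determines how much the bound improves for $4$-critical graphs that cannot be colored even with three and a half colors, in the sense of Vince~\cite{V88}. For positive integers $p\geq 2q$, a \emph{$(p,q)$-coloring} of $G$ is a map $f:V(G)\to\{0,\dots,p-1\}$ with
$$q\leq |f(u)-f(w)|\leq p-q\qquad\text{for all } uw\in E(G).$$
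The \emph{circular chromatic number} $\chi_c(G)$ is the least ratio $\frac pq$ for which such a map exists. A graph has a $(p,q)$-coloring exactly when $\chi_c(G)\leq\frac pq$, and $\chi(G)=\lceil\chi_c(G)\rceil$ if $G$ has an edge; see~\cite{Z01}. In particular, $3<\chi_c(G)\leq 4$ for every $4$-critical graph $G$.

Moore~\cite{M20} raised the problem of how few edges a $4$-critical graph with no $(7,2)$-coloring can have. He observed that a positive answer to a question of Postle and Smith-Roberge~\cite{PS22} would give the bound
\begin{equation}\label{eq:predicted}
e(G)\geq \frac{27v(G)-20}{15},
\end{equation}
and he proved the following unconditional result.

\begin{theorem}{\rm \cite{M20}}\label{thm:Moore}
Apart from $K_4$ and the wheel on six vertices, every $4$-critical graph $G$ with no $(7,2)$-coloring satisfies $e(G)\geq\frac{17v(G)}{10}$.
\end{theorem}

We find the exact bound, which is larger than~\eqref{eq:predicted} for every $v(G)\geq 4$, and we characterize the extremal graphs. A \emph{quadrangulation} of a surface is a graph that has a $2$-cell embedding in it with every face bounded by a $4$-cycle.

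\begin{theorem}\label{thm:main}
If $G$ is a $4$-critical graph with no $(7,2)$-coloring, then
$$e(G)\geq 2v(G)-2.$$
Equality holds if and only if $G$ is a quadrangulation of the projective plane.
\end{theorem}

In Section~\ref{sec:tight} we show that equality occurs for every order that a $4$-critical graph can have. We also show that the ratio $\frac72$ cannot be lowered: there are arbitrarily large $4$-critical graphs with circular chromatic number $\frac72$ and edge density below $\frac95$.

The proof also yields a gap in the possible values of the circular chromatic number.

\begin{corollary}\label{cor:gap}
Let $G$ be a $4$-critical graph with $e(G)\leq 2v(G)$, for example one of maximum degree at most $4$. Then either $\chi_c(G)\leq\frac72$ or $\chi_c(G)=4$.
\end{corollary}

\paragraph{Labelings.}
We work with a linear-algebraic form of these statements. Each edge of $G$ gives two \emph{arcs} $uw$ and $wu$. A \emph{labeling} of $G$ assigns an odd integer $h(uw)$ to every arc, so that $h(wu)=-h(uw)$. For a walk $P$, we let $h(P)$ be the sum of the labels of its arcs. A labeling is \emph{flat} if $h(Q)=0$ for every $4$-cycle $Q$. The link with coloring is the following standard fact; see for instance~\cite{GTZ98}.

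\begin{proposition}\label{prop:labeling}
If $G$ has a $(p,q)$-coloring, then it has a labeling $h$ such that $|h(C)|\leq \ell\big(1-\frac{2q}{p}\big)$ for every cycle $C$, where $\ell$ is the length of $C$. If $\frac pq<4$, then this labeling is flat.
\end{proposition}

Let $b(G)$ be the codimension of the span of the $4$-cycles in the rational cycle space of $G$. We prove the following refinement of the inequality in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rank}
If $G$ is a $4$-critical graph with no $(7,2)$-coloring, then
$$e(G)\geq 2v(G)-2+2b(G).$$
If equality holds, then $G$ has no flat labeling.
\end{theorem}

In Subsection~\ref{subsec:context} we deduce Corollary~\ref{cor:gap} and discuss related work. Section~\ref{sec:prelim} sets up the linear algebra and describes the $4$-cycles through an edge of a critical graph. Theorems~\ref{thm:main} and~\ref{thm:rank} are proved in Section~\ref{sec:density}. Section~\ref{sec:tight} contains the constructions and two open problems.

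\subsection{Further Context}\label{subsec:context}

We begin with the corollary. Its proof also identifies which of the two alternatives holds.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $G$ has no flat labeling, then $\chi_c(G)=4$ by Proposition~\ref{prop:labeling}. Suppose that $G$ has a flat labeling $h$. On an odd cycle of $G$ the value of $h$ is odd, so this cycle is not a linear combination of $4$-cycles. Hence $b(G)\geq1$, and therefore $e(G)\leq 2v(G)-2+2b(G)$. If $G$ had no $(7,2)$-coloring, then equality would hold in Theorem~\ref{thm:rank}, contrary to the existence of $h$. Thus $\chi_c(G)\leq\frac72$.
\end{proof}

The prediction~\eqref{eq:predicted} comes from homomorphisms to odd cycles. A graph is \emph{$H$-critical} if it is minimal with no homomorphism to $H$. Extending a conjecture of Dvo\v{r}\'ak and Postle~\cite{DP17} for $t=2$, Postle and Smith-Roberge~\cite{PS22} asked whether every $C_{2t+1}$-critical graph satisfies
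$$e(G)\geq\frac{t(2t+3)v(G)-(t+1)(2t-1)}{2t^2+2t-1}.$$
If every edge of a $4$-critical graph with no $(7,2)$-coloring is subdivided twice, the result is $C_7$-critical, and the case $t=3$ becomes~\eqref{eq:predicted}; see~\cite{M20}. Theorem~\ref{thm:main} proves this consequence. It does not answer the question for all $C_7$-critical graphs.

Moore also proposed that Theorem~\ref{thm:KY} can be improved for every ratio between $3$ and $4$.

\begin{conjecture}{\rm \cite{M20}}\label{conj:Moore}
If $3<\frac pq<4$, then there are positive constants $\varepsilon_{p,q}$ and $c_{p,q}$ such that every $4$-critical graph $G$ with no $(p,q)$-coloring satisfies
$$e(G)\geq\frac{(5+\varepsilon_{p,q})v(G)-c_{p,q}}{3}.$$
\end{conjecture}

For $\frac72\leq\frac pq<4$, Theorem~\ref{thm:Moore} gives $\varepsilon_{p,q}=\frac1{10}$. Theorem~\ref{thm:main} gives $\varepsilon_{p,q}=1$ and $c_{p,q}=6$ throughout this range, and the odd wheels show that these constants are optimal. We do not prove the conjecture for $\frac pq<\frac72$, where we obtain only upper bounds on $\varepsilon_{p,q}$.

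Several of our ingredients have well-known predecessors. Steffen and Zhu~\cite{SZ96} used recoloring to show that critical graphs of large girth have small circular chromatic number, and Lemma~\ref{lem:twotypes} is a version of that idea for a deleted edge. Related results on cycles through an edge of a critical graph appear in Moore and West~\cite{MW19}. Youngs~\cite{Y96} proved that non-bipartite quadrangulations of the projective plane are $4$-chromatic, and DeVos, Goddyn, Mohar, Vertigan, and Zhu~\cite{DGMVZ05} showed that their circular chromatic number is $4$. Our labelings encode the winding numbers behind these results, and the parity argument in Lemma~\ref{lem:parity} is of the same kind; see Naserasr, Pujol, and Wang~\cite{NPW26} for a general treatment. Building a surface from a basis of cycles goes back to Mac Lane~\cite{ML37}.

In~\cite{Y96,DGMVZ05,NPW26}, a system of short cycles is given and a lower bound on the chromatic or circular chromatic number is deduced. We go in the opposite direction. The new step is Lemma~\ref{lem:basis}, which shows that criticality forces \emph{every} basis of $4$-cycles to cover each edge at least twice.

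\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Walks and cycles are written as sequences of vertices and are traversed in the order written. Every $4$-critical graph is connected and contains an odd cycle.

\subsection*{The cycle space}

Let $A(G)$ be the vector space over $\mathbb{Q}$ generated by the arcs of $G$, subject to the relations $wu=-uw$. A vector is \emph{integral} if it is an integer combination of arcs. We identify a walk with the sum of its arcs, so a cycle determines a vector up to sign. Whenever we treat a set of cycles as a set of vectors, we fix a direction on each of them arbitrarily.

The \emph{cycle space} $Z(G)$ is the subspace of $A(G)$ spanned by all cycles. For connected $G$ its dimension is $e(G)-v(G)+1$. Let $S(G)$ be the subspace spanned by the $4$-cycles. By the definition of $b(G)$, a connected graph satisfies
\begin{equation}\label{eq:dim}
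\dim S(G)=e(G)-v(G)+1-b(G).
\end{equation}
A labeling extends to a linear functional on $A(G)$, and it is flat exactly when it vanishes on $S(G)$. Since all labels are odd, we have the following.

\begin{observation}\label{obs:parity}
If $h$ and $h'$ are labelings of a graph $H$ and $z\in A(H)$ is integral, then $h(z)\equiv h'(z)\pmod 2$. For a walk $P$, the integer $h(P)$ has the parity of the length of $P$.
\end{observation}

\subsection*{Circular colorings and labelings}

We include the short proof of Proposition~\ref{prop:labeling}.

\begin{proof}[Proof of Proposition~\ref{prop:labeling}]
Let $f$ be a $(p,q)$-coloring. Put $h(uw)=1$ if $f(u)<f(w)$ and $h(uw)=-1$ otherwise. Let $C$ be a cycle of length $\ell$ with exactly $d$ arcs labeled $-1$, so that $h(C)=\ell-2d$.

To an arc $uw$ of $C$ assign the number $f(w)-f(u)$ if its label is $1$, and the number $f(w)-f(u)+p$ otherwise. These numbers lie in $[q,p-q]$ and add up to $dp$. Hence $\ell q\leq dp\leq \ell(p-q)$, which gives $|\ell-2d|\leq\ell(1-\frac{2q}{p})$. If $\frac pq<4$ and $\ell=4$, then $h(C)$ is an even integer of absolute value less than $2$, so it is zero.
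\end{proof}

In particular, every $3$-colorable graph has a flat labeling.

\subsection{Properties of $4$-critical graphs with no $(7,2)$-coloring}\label{subsec:properties}

In this subsection, $G$ is a $4$-critical graph with no $(7,2)$-coloring. Let $xy$ be an edge and let $c:V(G)\to\mathbb{Z}_3$ be a $3$-coloring of $G-xy$. Then $c(x)=c(y)$, and we normalize $c$ so that this common color is $0$.

Every $4$-cycle through $xy$ can be written uniquely as $xuwyx$. The colors $c(u)$ and $c(w)$ are nonzero and distinct. With respect to $(x,y,c)$, we call the cycle \emph{rising} if $(c(u),c(w))=(1,2)$ and \emph{falling} if $(c(u),c(w))=(2,1)$. Replacing $c$ by $-c$ exchanges the two types. A $4$-cycle that avoids the edge $xy$ has neither type.

\begin{lemma}\label{lem:twotypes}
The edge $xy$ lies in a rising $4$-cycle and in a falling $4$-cycle.
\end{lemma}

\begin{proof}
By symmetry it is enough to find a rising one. Let $U$ be the set of neighbors of $x$ of color $1$, and let $W$ be the set of neighbors of $y$ of color $2$. Suppose that there is no rising $4$-cycle. Then no edge joins $U$ to $W$. Define $f(x)=1$ and $f(y)=6$, and for every other vertex $u$ define
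$$f(u)=\begin{cases}
0 & \text{if } c(u)=0,\\
2 & \text{if } c(u)=1 \text{ and } u\notin U,\\
3 & \text{if } u\in U,\\
4 & \text{if } u\in W,\\
5 & \text{if } c(u)=2 \text{ and } u\notin W.
\end{cases}$$
We check that the values of $f$ at the ends of each edge differ by at least $2$ and at most $5$. The neighbors of $x$ have values in $\{3,4,5,6\}$, and the neighbors of $y$ have values in $\{1,2,3,4\}$. The neighbors of a vertex of value $0$ have values in $\{2,3,4,5\}$. Every remaining edge joins a value in $\{2,3\}$ to a value in $\{4,5\}$, and the pair $(3,4)$ does not occur. Thus $f$ is a $(7,2)$-coloring of $G$, a contradiction.
\end{proof}

Each of the two types is detected by a linear functional.

\begin{lemma}\label{lem:functional}
There is a labeling $\omega$ of $G$ such that $\omega(Q)=\pm6$ for every rising $4$-cycle $Q$, and $\omega(Q)=0$ for every other $4$-cycle $Q$ of $G$. The same statement holds with ``falling'' in place of ``rising''.
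\end{lemma}

\begin{proof}
For an arc $uw$ of $G-xy$, let $\omega(uw)$ be the element of $\{1,-1\}$ that is congruent to $c(w)-c(u)$ modulo $3$. Put $\omega(yx)=3$ and $\omega(xy)=-3$.

If a $4$-cycle $Q$ avoids the edge $xy$, then $\omega(Q)$ is even, divisible by $3$, and at most $4$ in absolute value. Hence it is zero. If $Q=xuwyx$, then $\omega(Q)=1+1+1+3=6$ when $Q$ is rising, and $\omega(Q)=-1-1-1+3=0$ when $Q$ is falling. For the second statement, apply the first to $-c$.
\end{proof}

\section{Density of $4$-critical graphs with no $(7,2)$-coloring}\label{sec:density}

Throughout this section, $G$ is a $4$-critical graph with no $(7,2)$-coloring. For each edge we fix an order of its ends and a coloring as in Subsection~\ref{subsec:properties}, so that the $4$-cycles through this edge are divided into rising and falling ones. We also fix a set $\mathcal{B}$ of $4$-cycles that is a basis of $S(G)$.

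\begin{lemma}\label{lem:basis}
For every edge of $G$, the set $\mathcal{B}$ contains a rising $4$-cycle and a falling $4$-cycle through that edge. In particular, every edge lies in at least two members of $\mathcal{B}$.
\end{lemma}

\begin{proof}
Fix an edge, and let $\omega$ be the labeling given by Lemma~\ref{lem:functional} for its rising $4$-cycles. By Lemma~\ref{lem:twotypes}, $\omega$ is not identically zero on $S(G)$. It is therefore nonzero on some member of $\mathcal{B}$, and this member is rising. The same argument gives a falling member.
\end{proof}

Counting incidences between edges and members of $\mathcal{B}$, and using~\eqref{eq:dim}, we obtain
\begin{equation}\label{eq:count}
2e(G)\leq 4|\mathcal{B}|=4\big(e(G)-v(G)+1-b(G)\big).
\end{equation}
Equality holds if and only if every edge lies in exactly two members of $\mathcal{B}$. The next lemma deals with this case.

\begin{lemma}\label{lem:parity}
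Suppose that every edge of $G$ lies in exactly two members of $\mathcal{B}$. Let $\mathcal{C}$ be a nonempty subset of $\mathcal{B}$ such that every edge lies in zero or two members of $\mathcal{C}$. Then the union of the cycles in $\mathcal{C}$ has no flat labeling, and $\mathcal{C}=\mathcal{B}$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the cycles in $\mathcal{C}$, and put
$$z=\frac12\sum_{Q\in\mathcal{C}}Q .$$
Each edge of $H$ occurs twice in the sum, so $z$ is an integral vector of $A(H)$.

Choose an edge $xy$ of $H$. Both members of $\mathcal{B}$ through $xy$ belong to $\mathcal{C}$, and by Lemma~\ref{lem:basis} exactly one of them is rising for $xy$. The labeling $\omega$ of Lemma~\ref{lem:functional} therefore satisfies $\omega(z)=\pm3$. A flat labeling $h$ of $H$ would satisfy $h(z)=0$. This contradicts Observation~\ref{obs:parity}, applied to $h$ and the restriction of $\omega$ to $H$. Hence $H$ has no flat labeling.

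By Proposition~\ref{prop:labeling}, $H$ is not $3$-colorable, and so $H=G$ by criticality. Thus $\mathcal{C}$ already covers every edge of $G$ twice, which forces $\mathcal{C}=\mathcal{B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Rearranging~\eqref{eq:count} gives $e(G)\geq 2v(G)-2+2b(G)$. If equality holds, then Lemma~\ref{lem:parity} applies with $\mathcal{C}=\mathcal{B}$ and shows that $G$ has no flat labeling.
\end{proof}

\subsection*{The extremal graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Theorem~\ref{thm:rank}, since $b(G)\geq0$. If $G$ is a quadrangulation of the projective plane, then it has $\frac12e(G)$ faces. Euler's formula gives $v(G)-\frac12e(G)=1$, so equality holds.

Conversely, suppose that $e(G)=2v(G)-2$. Then $b(G)=0$ and equality holds in~\eqref{eq:count}. Thus $|\mathcal{B}|=v(G)-1$, and every edge lies in exactly two members of $\mathcal{B}$.

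Take disjoint closed squares, one for each member of $\mathcal{B}$, and name the corners and sides of each square after the vertices and edges of its cycle. For every edge of $G$, glue together the two sides named after it, matching corners with the same name. As the sides are glued in pairs, the result is a closed surface $\Sigma$, a priori not connected. It has a cell decomposition with $|\mathcal{B}|$ faces, $e(G)$ edges, and some number $v'$ of vertices. Each vertex of $\Sigma$ carries the name of one vertex of $G$, and every name occurs. Hence $v'\geq v(G)$, and if $v'=v(G)$, then the graph of the cell decomposition is $G$ itself.

The faces of any component of $\Sigma$ form a set $\mathcal{C}$ as in Lemma~\ref{lem:parity}, so $\Sigma$ is connected. If $\Sigma$ were orientable, we could direct the members of $\mathcal{B}$ so that every edge is traversed once in each direction. Their sum would then be zero, contrary to the linear independence of $\mathcal{B}$. So $\Sigma$ is a connected non-orientable closed surface. Its Euler characteristic is therefore at most $1$, with equality only for the projective plane. On the other hand, this Euler characteristic is
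$$v'-e(G)+|\mathcal{B}|=v'-v(G)+1\geq1 .$$
It follows that $v'=v(G)$ and that $\Sigma$ is the projective plane. Thus $G$ is a quadrangulation of the projective plane.
\end{proof}

\section{Tightness and discussion}\label{sec:tight}

For $k\geq1$, let $W_k$ be the odd wheel with hub $o$ and rim $r_0r_1\cdots r_{2k}r_0$, with indices taken modulo $2k+1$. It is $4$-critical and has $2k+2$ vertices and $4k+2$ edges. Let $Q_i$ be its $4$-cycle $or_{i-1}r_ir_{i+1}o$.

\begin{observation}\label{obs:wheel}
No labeling of $W_k$ vanishes on all the cycles $Q_i$.
\end{observation}

\begin{proof}
The triangles $T_i=or_ir_{i+1}o$ satisfy $T_{i-1}+T_i=Q_i$. Such a labeling $h$ would thus have $h(T_i)=-h(T_{i-1})$ for all $i$. The rim has odd length, so $h(T_0)=0$. But $h(T_0)$ is odd.
\end{proof}

It is well known that $4$-critical graphs on $n$ vertices exist only for $n=4$ and $n\geq6$. Theorem~\ref{thm:main} is tight for each of these orders. For odd $n$ we use the $C_6$-expansion of Moore~\cite{M20}, and we include a verification of its properties.

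\begin{lemma}\label{lem:alln}
For $n=4$ and for every $n\geq6$, there is a $4$-critical graph $G$ with $n$ vertices, $2n-2$ edges, and $\chi_c(G)=4$.
\end{lemma}

\begin{proof}
For even $n$ we take an odd wheel, and apply Observation~\ref{obs:wheel} and Proposition~\ref{prop:labeling}.

Let $n=2k+5$ with $k\geq1$. Choose a rim vertex $u$ of $W_k$, with neighbors $x_1,x_2,x_3$. Form $G$ from $W_k-u$ by adding vertices $w,u_1,u_2,u_3$, and joining each $u_i$ to $w$ and to the two vertices $x_j$ with $j\neq i$. Then $G$ has $n$ vertices and $4k+8=2n-2$ edges.

Suppose that $h$ is a flat labeling of $G$. Define a labeling $h'$ of $W_k$ that agrees with $h$ on $W_k-u$ by putting
$$h'(ux_j)=h(wu_ix_j)+1\qquad\text{for } i\neq j.$$
This number is odd, and it does not depend on $i$ because $h$ is flat. If $\{i,j,l\}=\{1,2,3\}$, then $h'(x_jux_l)=h(x_ju_ix_l)$. Hence the value of $h'$ on any $4$-cycle of $W_k$ equals the value of $h$ on a $4$-cycle of $G$. So $h'$ is flat, contrary to Observation~\ref{obs:wheel}. Therefore $\chi_c(G)\geq4$.

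It remains to $3$-color $G-g$ for each edge $g$. If $g$ is an edge of $W_k-u$, take a $3$-coloring of $W_k-g$, give all the $u_i$ the color of $u$, and give $w$ another color. Otherwise start from a $3$-coloring of $W_k-u$. The vertices $x_1,x_2,x_3$ receive distinct colors, and we give each $u_i$ the color of $x_i$. If $g=wu_i$, give $w$ the color of $x_i$. If $g=u_ix_j$, recolor $u_i$ with the color of $x_j$, and again give $w$ the color of $x_i$. Thus $G$ is $4$-critical, and $\chi_c(G)=4$.
\end{proof}

Next we consider ratios below $\frac72$. Moore~\cite{M20} noted that the Moser spindle has circular chromatic number $\frac72$ and violates~\eqref{eq:predicted}, and he asked for an infinite family of such examples. The following construction supplies one.

To \emph{insert a diamond} into an edge $xy$ is to delete this edge and add new vertices $a,a',x'$ together with the edges $xa$, $xa'$, $aa'$, $ax'$, $a'x'$, and $x'y$. This is the Haj\'os construction with $K_4$, and it preserves $4$-criticality. Indeed, the first five edges allow exactly those $3$-colorings of $\{x,x'\}$ in which the two colors agree, while any four of them allow all pairs of colors.

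Let $M$ be a matching of $k$ rim edges of $W_k$, and let $j\geq1$. For each $xy\in M$, put $x_0=x$, and for $s=1,\dots,j$ insert a diamond into $x_{s-1}y$, with new vertices $a_s,a'_s,x_s$. The resulting graph $G_{k,j}$ is $4$-critical, and
$$v(G_{k,j})=(3j+2)k+2,\qquad e(G_{k,j})=(5j+4)k+2 .$$
The graph $G_{1,1}$ is the Moser spindle.

\begin{lemma}\label{lem:family}
For all $k,j\geq1$ we have $\chi_c(G_{k,j})\geq 3+\frac1{j+1}$. Moreover, $\chi_c(G_{k,1})=\frac72$ and $e(G_{k,1})=\frac{9v(G_{k,1})-8}{5}$.
\end{lemma}

\begin{proof}
Suppose that $G_{k,j}$ has a $(p,q)$-coloring with $\frac pq<\frac{3j+4}{j+1}$, and let $h$ be the flat labeling given by Proposition~\ref{prop:labeling}. Every triangle has value $\pm1$. Every cycle $C$ of length $3j+4$ satisfies $|h(C)|<j+2$, and hence $|h(C)|\leq j$ by parity.

Define a labeling $h'$ of $W_k$ by keeping the labels of the edges outside $M$ and putting
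$$h'(xy)=h(x_0a_1x_1\cdots a_jx_jy)\qquad\text{for } xy\in M.$$
This path has length $2j+1$, so $h'(xy)$ is odd. We show that $h'(Q_i)=0$ for every $i$, contrary to Observation~\ref{obs:wheel}.

If $Q_i$ has no edge of $M$, this holds because $h$ is flat. Otherwise $Q_i$ has exactly one edge $xy\in M$. Replacing it by the path above gives a cycle $D$ of length $2j+4$ with $h(D)=h'(Q_i)$. By flatness, the paths $x_{s-1}a_sx_s$ and $x_{s-1}a'_sx_s$ have a common value $m_s$. Let $\tau_s=\pm1$ be the value of the triangle $x_{s-1}a_sa'_sx_{s-1}$. Then
$$h(x_{s-1}a_sa'_sx_s)=m_s+\tau_s,\qquad h(x_{s-1}a'_sa_sx_s)=m_s-\tau_s .$$
Rerouting $D$ along one of these two paths for each $s$, we obtain cycles of length $3j+4$ with values $h(D)+j$ and $h(D)-j$. Both values lie in $[-j,j]$, so $h(D)=0$. This proves the first assertion.

The graph $G_{k,1}$ has $5k+2$ vertices and $9k+2$ edges, which gives the stated formula. Since $9k+2<2(5k+2)-2$, it has a $(7,2)$-coloring by Theorem~\ref{thm:main}. Hence $\chi_c(G_{k,1})=\frac72$.
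\end{proof}

As $\frac{9n-8}{5}<\frac{27n-20}{15}$, every graph $G_{k,1}$ violates~\eqref{eq:predicted}. Letting $k$ tend to infinity in Lemma~\ref{lem:family}, we also see that the constants in Conjecture~\ref{conj:Moore} must satisfy
$$\varepsilon_{p,q}\leq\frac{2}{3j+2}\qquad\text{whenever}\qquad \frac pq<3+\frac1{j+1}.$$
Thus the least asymptotic edge density of $4$-critical graphs with no $(p,q)$-coloring is at most $\frac95$ for $\frac pq<\frac72$, and it is exactly $2$ for $\frac72\leq\frac pq<4$. It would be interesting to know whether $\frac95$ is the true value just below the jump.

\begin{problem}
Is there a constant $c$ such that every $4$-critical graph $G$ with no $(10,3)$-coloring satisfies $e(G)\geq\frac95v(G)-c$?
\end{problem}

Finally, we do not know how far the bound on the number of edges in Corollary~\ref{cor:gap} can be relaxed.

\begin{problem}
Is there a $4$-critical graph $G$ with $\frac72<\chi_c(G)<4$? If so, how small can $e(G)-2v(G)$ be?
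\end{problem}

\end{document}
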